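\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\init}{\square}
\newcommand{\up}[1]{{{\uparrow}#1}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hedge}{\mathcal{H}}
\newcommand{\credal}{\mathcal{C}}
\newcommand{\natex}{\mathcal{E}}
\newcommand{\uE}{\overline{\mathbb{E}}}
\newcommand{\lE}{\underline{\mathbb{E}}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\uQ}{\overline{Q}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\set}[2]{\{#1\colon#2\}}

\begin{document}
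\title{Imprecise probability trees without a horizon: Matching and envelope theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Cooman and Hermans proved that Walley's natural extension and Shafer and Vovk's game-theoretic prices agree on event trees of bounded depth. We extend their theorem to all event trees, with move spaces of any cardinality. Their axioms suffice precisely when the tree has no infinite path. For bounded gambles one simple requirement repairs the failure: a single-payment bet that is acceptable with every deadline should be almost acceptable with none. A version for running accounts covers all gambles. We then show that the common upper price, when finite, is the envelope of the prices in precise probability trees, for all Borel gambles and for all Suslin gambles that are bounded below. Measurability cannot be dropped: every stationary finite-state model that is neither precise nor vacuous on a subset has an event of upper probability one that is null for all compatible probability measures.
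\end{abstract}

\maketitle

\section{Introduction}
Beliefs about the next step of a process can be turned into beliefs about its whole course in three ways. We can follow Walley \cite{walley} and ask which gambles rationality forces a subject to accept. We can follow Shafer and Vovk \cite{sv01,sv19} and ask what it costs to hedge a gamble by betting against her. Or we can take an envelope over the precise probability trees that are compatible with her beliefs. The Matching Theorem of De Cooman and Hermans \cite{dch} says that the first two answers agree, for arbitrary move spaces and arbitrary gambles, provided the depth of the tree is bounded. They left open which rationality requirements would restore matching for an infinite horizon.

Later work has dealt with infinite horizons for \emph{finite} state spaces. There, T'Joens, De Bock and De Cooman \cite{tdd} characterised the game-theoretic model using a continuity axiom for pointwise limits of finitary gambles. This axiom can contradict the local models when move spaces are infinite (Example~\ref{ex:diffuse}). Agreement with the envelope was proved by Vovk \cite{vovk} for analytic events and binary outcomes, by Shafer and Vovk \cite[Theorem~9.7]{sv19} for finite outcome spaces, and by T'Joens and De Bock \cite{td}, again for finite state spaces, for Borel variables that are bounded below and for monotone limits of finitary gambles. For infinite outcome spaces, Frongillo \cite{frongillo} recently proved a finite-horizon theorem. He lists the infinite-horizon case as open, even for repeated bets on a number in $[-1,1]$.

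Here we restrict neither the depth nor the width of the tree. After setting up the two approaches in Sections~\ref{sec:sv} and~\ref{sec:walley}, we prove the general Matching Theorem in Section~\ref{sec:matching}, and we find exactly which trees need an extra axiom. Section~\ref{sec:envelope} adds the third approach, for Borel gambles that may be unbounded on both sides and for Suslin gambles; Frongillo's example is a special case. Since matching needs no measurability, one would like the same to hold for envelopes. In Section~\ref{sec:limits} we disprove this, and we determine all stationary finite-state models for which it does hold. As far as we know, no bounded counterexample was available before. The proofs are in the Appendix.

Several of our tools are borrowed. The auxiliary game in Section~\ref{sec:envelope} adapts Martin's proof that Blackwell games are determined \cite{martin98}, which Maitra and Sudderth \cite{ms} carried over to finitely additive games with bounded Borel payoffs. Letting a player spell out a witness during play is the unfolding device of descriptive set theory \cite[Section~21]{kechris}. For events, the capacitability results of Maitra, Purves and Sudderth for measurable gambling houses \cite{mps}, and their finitely additive counterparts, are close relatives of our Envelope Theorem.

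\section{Shafer and Vovk's prices on arbitrary event trees}\label{sec:sv}

\subsection{Paths, cuts and deadlines}
A \emph{situation} $t$ is a finite sequence of moves by Reality, $|t|$ is its length, and $\init$ is the empty sequence. In a non-terminal situation $t$, Reality chooses from a set $\W_t$ with at least two elements. A \emph{path} is a maximal sequence of moves, so it is either a terminal situation or infinite. The set of all paths is $\Omega$. For a situation or path $u$, we write $t\sqsubseteq u$ if $t$ is an initial segment of $u$, and $\up{u}$ for the set of paths through $u$. The segment of length $n\in\nats=\{0,1,\dots\}$ of a path $\omega$ is $\omega^n$, with $\omega^n:=\omega$ if $\omega$ is shorter.

A \emph{cut} of $t$ is a set $U$ of situations and paths such that the events $\up{u}$, $u\in U$, partition $\up{t}$. We call a cut a \emph{deadline} if it contains no infinite path.\footnote{Deadlines are the stop rules of Dubins and Savage \cite{ds}. The lengths of their elements need not be bounded.} We write $s\sqsubseteq U$ if $s\sqsubseteq u$ for some $u\in U$.

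A \emph{gamble} is a real map, not necessarily bounded. A \emph{$t$-process} $F$ is a real map on the situations $s\sqsupseteq t$. It gives rise to the gambles $F(s\,\cdot)\colon w\mapsto F(sw)$ on $\W_s$, and to the maps $\liminf F\colon\omega\mapsto\liminf_nF(\omega^n)$ and $\limsup F$ on $\up{t}$. For a deadline $U$, the gamble $F_U$ has the value $F(u)$ on $\up{u}$, $u\in U$.

\subsection{Protocols and local models}
In a \emph{coherent probability protocol}, Sceptic has a convex cone $\mathbf{S}_t$ of moves in each non-terminal $t$. His gain $\lambda_t(a,w)$ is additive and non-negatively homogeneous in $a\in\mathbf{S}_t$, and for every $a$ there is a $w\in\W_t$ with $\lambda_t(a,w)\leq0$. An initial capital in $t$ and a strategy determine a real capital process $K$. We say that $K$ \emph{hedges} a gamble $f$ if $\liminf K\geq f$ on $\up{t}$. The upper and lower prices of $f$ are \cite[Chapter~8]{sv01}
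\begin{equation}\label{eq:price}
\uE_t(f):=\inf\set{K(t)}{\text{$K$ hedges $f$}},\qquad\lE_t(f):=-\uE_t(-f).
\end{equation}
We omit $t$ when $t=\init$, and we identify an event $A$ with its indicator $I_A$.

A set $\D$ of gambles is \emph{coherent} if
\begin{enumerate}[D1.]
\item it contains no $f\leq0$ other than $0$;
\item it contains every $f\geq0$;
\item it is closed under addition;
\item it is closed under multiplication by non-negative reals.
\end{enumerate}
An \emph{immediate prediction model} specifies, for each non-terminal $t$, a coherent set $\R_t$ of gambles on $\W_t$ that a third player, Forecaster, accepts. Its local upper previsions are $\uQ_t(k):=\inf\set{\alpha}{\alpha-k\in\R_t}$. It determines the coherent probability protocol $\mathbf{S}_t:=\R_t$, $\lambda_t(h,\cdot):=-h$. The capital processes of this protocol are the \emph{$t$-supermartingales}: the $t$-processes $K$ such that
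\[
K(s)-K(s\,\cdot)\in\R_s\quad\text{for all non-terminal $s\sqsupseteq t$}.
\]
The argument in \cite{dch} that these protocols are the only ones we need survives without a horizon.

\begin{proposition}\label{prop:protocol}
Every coherent probability protocol has the same prices as the protocol of some immediate prediction model.
\end{proposition}

We therefore fix an immediate prediction model from now on.

\section{Walley's natural extension on arbitrary event trees}\label{sec:walley}
Regard $h\in\R_t$ as a gamble on $\up{t}$ that depends only on the move made in $t$. Forecaster's assessments then amount to accepting the set $\R$ of all gambles $I_{\up{t}}h$ on $\Omega$. A set $\D\supseteq\R$ has \emph{predictive lower and upper previsions}
\[
\lP_\D(f\vert t):=\sup\set{\alpha}{I_{\up{t}}(f-\alpha)\in\D},\qquad\uP_\D(f\vert t):=-\lP_\D(-f\vert t).
\]
Besides D1--D4, De Cooman and Hermans require \emph{cut conglomerability}:
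\begin{enumerate}
\item[D5$'$.] if $U$ is a cut of $\init$ and $I_{\up{u}}g\in\D$ for all $u\in U$, then $g\in\D$.
\end{enumerate}

\subsection{Claims with a deadline}
A \emph{claim} in $t$ is a bounded gamble $g=\sum_{u\in A}g(u)I_{\up{u}}$, where $A$ is a set of pairwise incomparable situations following $t$. It is settled by one payment, of either sign, when Reality reaches $A$. If that never happens, nothing is paid. Given a deadline $U$ of $t$, let
\[
g^U:=\sum_{u\in A,\,u\sqsubseteq U}g(u)I_{\up{u}}
\]
be the same claim, made void unless it is settled by $U$. Suppose that a fee $\beta$ persuades Forecaster to take on the claim whatever deadline is attached. We ask that any higher fee should persuade her to take it on without one.
\begin{enumerate}
\item[D6.] If $g$ is a claim in $t$, $\beta\in\reals$, and $I_{\up{t}}(g^U+\beta)\in\D$ for all deadlines $U$ of $t$, then $I_{\up{t}}(g+\beta+\epsilon)\in\D$ for all $\epsilon>0$.
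\end{enumerate}
This concerns only bets in which money changes hands at a finite time, and at most once apart from the fee.

\subsection{Running accounts}
The second requirement says the same about an account whose balance $F$ may change indefinitely often, provided that in every situation some finite fee makes it acceptable.\footnote{It is a behavioural relative of Sudderth's Fatou equation \cite{sudderth}.}
\begin{enumerate}
\item[D7.] Let $F$ and $\beta$ be $t$-processes such that $I_{\up{s}}(F_U+\beta(s))\in\D$ for all $s\sqsupseteq t$ and all deadlines $U$ of $s$. Then $I_{\up{t}}(g+\beta(t)+\epsilon)\in\D$ for all $\epsilon>0$ and all gambles $g$ with $g\geq\limsup F$ on $\up{t}$.
\end{enumerate}
Given D2, this implies D6: let $F(s)$ be the amount that the claim has paid by $s$, and let $\beta(s):=\sup|g|$ for $s\neq t$.

\begin{example}\label{ex:diffuse}
Deadlines cannot be replaced by fixed times. Let all paths be infinite, $\W_\init=\nats$, and $\uQ_\init(k)=\limsup_wk(w)$. Consider the claim that pays $-1$ at time $w+1$, where $w$ is the first move. If it is made void after a fixed time, every positive fee makes it acceptable. Yet the claim itself is a sure loss of $1$. Similarly, the gambles $I_{\{w\leq n\}}$ have upper prevision $0$ and converge to $1$, so the continuity axiom of \cite{tdd} cannot hold here. $\blacklozenge$
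\end{example}

\section{Connecting the two approaches}\label{sec:matching}
Let $\natex_0$ be the smallest set that includes $\R$ and satisfies D1--D4 and D5$'$. Define $\natex_1$ and $\natex_2$ in the same way, with D6 and D7 added, respectively. Denote the predictive lower previsions of these \emph{natural extensions} by $\lP_0$, $\lP_1$ and $\lP_2$.

\begin{theorem}[Matching Theorem]\label{theo:matching}
For every event tree and every immediate prediction model, the natural extensions $\natex_0\subseteq\natex_1\subseteq\natex_2$ exist. In every situation $t$:
\begin{enumerate}[1.]
\item $\lP_1(f\vert t)=\lE_t(f)$ for all bounded gambles $f$;
\item $\lP_2(f\vert t)=\lE_t(f)$ for all gambles $f$;
\item if the tree has no infinite path, then $\lP_0(f\vert t)=\lE_t(f)$ for all gambles $f$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:protocol}, the correspondence between protocols and prediction models again runs in both directions. The theorem of \cite{dch} is the bounded-depth case of the third statement. The first statement is the least expected one, because a general gamble need not be settled at a finite time on any path.

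The hypothesis in the third statement is necessary, and even Walley's full conglomerability does not help.\footnote{An example due to Troffaes, reported in \cite{tdd}, shows the weakness of coherence alone in a similar way.}

\begin{proposition}\label{prop:necessary}
Let the tree have an infinite path $\omega$, and let $0<\epsilon<1$. There are an immediate prediction model and a coherent set $\D\supseteq\R$, conglomerable with respect to every partition of\/ $\Omega$, such that $\lE(\{\omega\})\geq1-\epsilon$ and $\lP_\D(\{\omega\})=0$. In particular, $\lP_0(\{\omega\})=0$.
\end{proposition}

Nor can boundedness be dropped from the first statement.

\begin{example}\label{ex:unbounded}
Flip a fair coin forever: $\W_t=\{0,1\}$ and $\R_t=\set{h}{h(0)+h(1)\geq0}$. Enumerate the paths that end in zeros, let $f$ be $n$ on the $n$-th of them, and let $f$ be $0$ elsewhere. Sceptic can multiply his capital by $3/2$ after each zero and by $1/2$ after each one, so $\uE(f)=0$.

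Now consider those $g\in\natex_1$ for which every situation is followed by some $s$ such that $g$ is bounded below on $\up{s}$. This set includes $\R$ and satisfies D1--D4 and D6. It also satisfies D5$'$: a situation is either comparable with some situation in the cut, or all paths through it belong to the cut, and then $g\geq0$ on them by D1. So it is all of $\natex_1$. As $f$ is unbounded on every $\up{s}$, we get $\uP_1(f)=+\infty$. $\blacklozenge$
\end{example}

\section{Envelopes of precise probability trees}\label{sec:envelope}
Call a coherent set \emph{precise} if it contains at least one of $h$ and $-h$, for every gamble $h$. Its lower and upper previsions then coincide, so on bounded gambles it determines a linear prevision, that is, a finitely additive expectation. A \emph{compatible precise tree} $\M$ is a choice of precise coherent sets $\M_s\supseteq\R_s$ for all non-terminal $s$. We denote its local previsions by $P_{\M_s}$ and its upper prices by $\uE^\M_t$.

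Give $\Omega$ the topology generated by the events $\up{s}$, $s$ a situation. An event is \emph{Suslin} if it is the projection of a Borel subset of $\Omega\times\nats^\nats$. A gamble $f$ is Suslin if all events $\{f>r\}$ are. Borel gambles are Suslin.\footnote{If $\Omega$ is a product of Polish spaces, our topology is finer than the product topology. The usual Borel and analytic sets are therefore Borel and Suslin in our sense.}

\begin{theorem}[Envelope Theorem]\label{theo:envelope}
Consider any event tree, immediate prediction model and situation $t$.
\begin{enumerate}[1.]
\item Let the gamble $f$ be Borel, or Suslin and bounded below. If\/ $\uE_t(f)<+\infty$, then
\begin{equation}\label{eq:envelope}
\uE_t(f)=\sup\set{\uE^\M_t(f)}{\text{$\M$ a compatible precise tree}}.
\end{equation}
\item For each non-terminal $s$, let $\mathbf{M}_s$ be a family of precise coherent supersets of $\R_s$ whose previsions have upper envelope $\uQ_s$ on bounded gambles. If $f$ is bounded and Suslin, the supremum in Eq.~\eqref{eq:envelope} can be restricted to trees with $\M_s\in\mathbf{M}_s$ for all $s$.
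\item If all $\R_s$ are precise, then $\lE_t(f)=\uE_t(f)$ for all bounded Suslin $f$.
\end{enumerate}
\end{theorem}

The third statement shows that on bounded Borel gambles, Eq.~\eqref{eq:envelope} is an envelope of linear previsions. It is the game-theoretic form of the integration theory of Purves and Sudderth \cite{ps}.

The second statement often leads to countably additive measures. If $p$ assigns a finitely supported mass function $p_s$ to each non-terminal $s$, then the situations of positive probability form a finitely branching tree. Its paths form a compact metrisable space $\Omega_p$, on which $p$ determines a Borel probability measure $P_p$.

\begin{corollary}\label{cor:martingale}
Suppose that in each non-terminal $s$, Sceptic chooses $a\in\reals^{d_s}$ and gains $\langle a,\phi_s(w)\rangle$, where $\phi_s\colon\W_s\to\reals^{d_s}$ is any map such that $0$ lies in the relative interior of the convex hull of its range. Then for all bounded Suslin gambles $f$,
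\[
\uE(f)=\sup_p\int f\,dP_p,
\]
where $p$ ranges over the assignments of finitely supported $p_s$ with $\sum_wp_s(w)\phi_s(w)=0$.
\end{corollary}

For $\W_s=[-1,1]$ and $\phi_s(w)=w$, this is infinite-horizon minimax duality for the motivating example in \cite{frongillo}.

In \cite{sv19,td,tdd}, capital processes must be bounded below. That makes no difference for bounded gambles, by Lemma~\ref{lem:reality} below. For unbounded ones it would destroy both of our theorems, which is why we keep the definition~\eqref{eq:price}.

\begin{example}
In the infinite binary tree, let $\R_s=\set{h}{h\geq0}$ as long as only zeros have occurred, and let the coin be fair afterwards. Let $f$ be $-2^n$ on the paths that start with $n$ zeros followed by $n+1$ ones, $n\in\nats$. Let it be $-1$ on the path of zeros, and $0$ elsewhere. Every compatible measure gives $f$ the expectation $-1$. Applying D5$'$ at the first one shows that $-1-f\in\natex_0$, and $\uE(f)=-1$. But if $K\geq-c$ hedges $f$, then $K(\init)\geq K(0^n1)\geq-c2^{-n}$ for all $n$, so $K(\init)\geq0$. $\blacklozenge$
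\end{example}

\section{The limits of the Envelope Theorem}\label{sec:limits}
Does Eq.~\eqref{eq:envelope} hold for all bounded gambles? We answer this for \emph{stationary finite-state} models, where every situation has the same finite move space $X$ and the same local model. Let $\credal$ be the credal set of the mass functions that give every locally accepted gamble a non-negative expectation. It is convex and compact, and the local upper prevision is its upper envelope \cite{walley}. Call $P_p$ \emph{compatible} if all $p_s$ belong to $\credal$. By Lemmas~\ref{lem:separation} and~\ref{lem:ville}, for bounded $f$ and $t=\init$ the right-hand side of Eq.~\eqref{eq:envelope} is the supremum of the outer integrals $\int^*f\,dP_p$ over the compatible measures.

\begin{theorem}[Dichotomy Theorem]\label{theo:dichotomy}
Consider a stationary finite-state model.
\begin{enumerate}[1.]
\item If $\credal$ is a singleton, or consists of all mass functions on some subset of $X$, then $\uE(f)=\sup_p\int^*f\,dP_p$ for all bounded gambles $f$.
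\item In every other case there is an event $A$ with $\uE(A)=1$ that has outer measure zero for every compatible $P_p$.
\end{enumerate}
\end{theorem}

This uses only the usual axioms ZFC of set theory. It applies, for instance, to coins whose probability of heads lies between $\frac12-\delta$ and $\frac12+\delta$, for any $0<\delta<\frac12$. Every precise version of Forecaster is then practically certain that $A$ will not occur, while she herself is not committed to betting against $A$ at any positive rate.

Even the complements of Suslin events are out of reach of ZFC.

\begin{proposition}\label{prop:coanalytic}
Suppose that the projection of some coanalytic subset of $\{0,1\}^\nats\times\{0,1\}^\nats$ is not measurable for the fair-coin measure, as is the case under G\"odel's axiom of constructibility \cite[Chapter~25]{jech}. Then some stationary three-state model has a coanalytic event $A$ with $\sup_pP_p(A)<\uE(A)$.
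\end{proposition}

The Suslin case of Theorem~\ref{theo:envelope} and these counterexamples rest on the same fact, Lemma~\ref{lem:projection}: a message is of no use to Sceptic if Reality may spell it out as slowly as he likes.

\section{Additional remarks}
The behavioural and game-theoretic approaches agree on all trees and for all gambles, whereas the envelope approach agrees with them only under a measurability condition. So with an infinite horizon, an imprecise probability tree cannot in general be reduced to sensitivity analysis over precise ones.

Two questions remain. We have not determined whether the condition $\uE_t(f)<+\infty$ in Theorem~\ref{theo:envelope} can be removed; it holds automatically when $f$ is bounded above. Also, our precise trees are in general only finitely additive. Corollary~\ref{cor:martingale} gives countable additivity for finite-dimensional bets, but we do not claim the conjecture in \cite{frongillo} for all the gamble spaces considered there.

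\appendix
\section{Proofs of main results}
By D2 and D3, a coherent set contains every gamble that dominates one of its elements. We use this without comment.

\subsection{Matching}

\begin{proof}[Proof of Proposition~\ref{prop:protocol}]
Let $\R_s$ consist of the gambles $h\geq0$ and of the gambles $h\geq\delta-\lambda_s(a,\cdot)$ with $\delta>0$ and $a\in\mathbf{S}_s$. D2--D4 are clear. D1 holds because a gamble of the second kind is positive somewhere. Every $h\in\R_s$ dominates some $-\lambda_s(a,\cdot)$, so every supermartingale is dominated by a capital process with the same initial value. Conversely, if $K$ is a capital process and $\epsilon>0$, then $K(s)+\epsilon2^{-|s|}$ is a supermartingale.
\end{proof}

\begin{lemma}\label{lem:reality}
Let $K$ be a $t$-supermartingale.
\begin{enumerate}[1.]
\item If $s\sqsupseteq t$ and $\liminf K\geq a$ on $\up{s}$, then $K(s)\geq a$.
\item Let $t=\init$ and $K(\init)\leq0$, and let $u$ be a situation or path. If $\liminf K\geq0$ outside $\up{u}$, then $K(s)\leq0$ for all situations $s\sqsubseteq u$.
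\item $\min\{K,1\}$ is a $t$-supermartingale.
\end{enumerate}
\end{lemma}

\begin{proof}
By D1, in each non-terminal situation either no move changes $K$, or some move strictly lowers it. So Reality can keep $K$ from increasing, which proves the first statement. If the second fails, there is an $sw\sqsubseteq u$ with $K(s)\leq0<K(sw)$. Then $K(sw')<0$ for some $w'\neq w$, contradicting the first statement. For the third, the decrement of $\min\{K,1\}$ in $s$ is non-negative if $K(s)\geq1$, and dominates that of $K$ otherwise.
\end{proof}

Let $\hedge$ be the set of gambles $g$ such that $-g$ is hedged by a supermartingale with $K(\init)=0$.

\begin{lemma}\label{lem:hedge}
$\hedge$ includes $\R$ and satisfies D1--D4, D5$'$ and D7. Moreover, $\uP_\hedge(\cdot\vert t)=\uE_t$ for all situations $t$.
\end{lemma}

\begin{proof}
The inclusion and D2--D4 are clear. For a situation $t$, we have $I_{\up{t}}g\in\hedge$ if and only if some $t$-supermartingale with value $0$ in $t$ hedges $-g$. For sufficiency, extend it by zero. For necessity, use Lemma~\ref{lem:reality}.2 and add a non-negative constant. Hence $\uP_\hedge(\cdot\vert t)=\uE_t$.

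Lemma~\ref{lem:reality}.2 also shows that if $g\in\hedge$ and $g\leq0$ off a path $\omega$, then $g(\omega)\geq0$. This gives D1. In D5$'$, it gives $g\geq0$ on the infinite paths in $U$. For each situation $u\in U$, take a $u$-supermartingale that starts at $0$ and hedges $-g$. Together with the value $0$ in all remaining situations, these form a supermartingale that shows that $g\in\hedge$.

For D7 we use the Snell envelope
\[
V(s):=\sup\set{\uE_s(-F_U)}{\text{$U$ a deadline of $s$}},\quad s\sqsupseteq t.
\]
The deadline $\{s\}$ and the hypothesis give $-F(s)\leq V(s)\leq\beta(s)$. Fix a non-terminal $s$ and $\delta>0$. For each $w\in\W_s$, choose a deadline $U_w$ of $sw$ with $\uE_{sw}(-F_{U_w})>V(sw)-\delta$. Their union $U$ is a deadline of $s$, so some $s$-supermartingale $K$ with $K(s)<V(s)+\delta$ hedges $-F_U$. Then $K(sw)>V(sw)-\delta$ for all $w$, so
\[
V(s)+2\delta-V(s\,\cdot)\geq K(s)-K(s\,\cdot)\in\R_s.
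\]
As $\delta$ is arbitrary, $V(s)+\epsilon2^{-|s|}$ is a $t$-supermartingale. It starts at no more than $\beta(t)+\epsilon$. It dominates $-F$, and therefore hedges $-g$.
\end{proof}

\begin{lemma}\label{lem:stopping}
Let $\D\supseteq\R$ satisfy D1--D4 and D5$'$.
\begin{enumerate}[1.]
\item If $A$ is a set of pairwise incomparable situations and $I_{\up{u}}g_u\in\D$ for all $u\in A$, then $\sum_{u\in A}I_{\up{u}}g_u\in\D$.
\item $I_{\up{t}}(K(t)-K_U)\in\D$ for every $t$-supermartingale $K$ and deadline $U$ of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, complete $A$ to a cut by adding all paths that miss it, and apply D5$'$. For the second, let $G_s:=I_{\up{s}}(K(s)-K_U)$ for $t\sqsubseteq s\sqsubseteq U$. If $s\in U$ then $G_s=0$, and otherwise
\[
G_s=I_{\up{s}}(K(s)-K(s\,\cdot))+\sum_{w\in\W_s}G_{sw}.
\]
So if $G_s\notin\D$, then $s\notin U$ and $G_{sw}\notin\D$ for some $w$. If $G_t\notin\D$, this produces an infinite path through $t$ that misses the deadline $U$, which is impossible.
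\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:matching}]
All the axioms are preserved under intersections. By Lemma~\ref{lem:hedge}, the natural extensions therefore exist and $\natex_0\subseteq\natex_1\subseteq\natex_2\subseteq\hedge$, so $\uP_i(\cdot\vert t)\geq\uE_t$. By conjugacy, it remains to show in each case that $\uP_i(f\vert t)\leq K(t)$ whenever a $t$-supermartingale $K$ hedges $f$.

For the third statement, apply Lemma~\ref{lem:stopping}.2 to the deadline $\up{t}$. For the second, the same lemma shows that $F:=-K$ and $\beta:=K$ satisfy the hypothesis of D7, and we take $g:=-f$.

We turn to the first statement. We may assume that $0\leq f\leq1$, and then, by Lemma~\ref{lem:reality}, that $0\leq K\leq1$. Fix $\epsilon,\delta>0$ and $n\geq1$. Let $A_0:=\{t\}$. Let $A_{k+1}$ consist, for each $u\in A_k$, of the earliest situations $v\sqsupseteq u$ with $|K(v)-K(u)|>\epsilon$. Let $B_k$ be the event that Reality reaches $A_k$, and on $B_k$ let $u_k$ be the situation where he does so. Define gambles on $\up{t}$ by
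\[
f_k:=\begin{cases}K(u_k)&\text{on $B_k$},\\K(u_j)-\epsilon&\text{on $B_j\setminus B_{j+1}$, $j<k$}.\end{cases}
\]
On $B_j\setminus B_{j+1}$ we have $f\leq\liminf K\leq K(u_j)+\epsilon$. Hence
\begin{equation}\label{eq:approx}
f_0=K(t)\quad\text{and}\quad f\leq f_n+2\epsilon+I_{B_n}\quad\text{on $\up{t}$}.
\end{equation}

\emph{Each stage is a claim.} For $u\in A_k$, let $g_u$ be the claim in $u$ that pays $K(u)-K(v)-\epsilon$ in each $v\in A_{k+1}$ that follows $u$. Then $f_k-f_{k+1}=\sum_{u\in A_k}I_{\up{u}}(g_u+\epsilon)$. Given a deadline $U$ of $u$, let $U'$ be the deadline of $u$ that stops at $U$ or at $A_{k+1}$, whichever comes first. Then
\[
g_u^U+\epsilon\geq K(u)-K_{U'}.
\]
Indeed, there is equality if the claim is settled by $U$, and otherwise the right-hand side is at most $\epsilon$. Lemma~\ref{lem:stopping}.2 and D6 now give $I_{\up{u}}(g_u+\epsilon+\delta)\in\natex_1$. Summing over $u\in A_k$ by Lemma~\ref{lem:stopping}.1, and then over $k<n$, we get
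\begin{equation}\label{eq:stages}
I_{\up{t}}(K(t)-f_n+n\delta)\in\natex_1.
\end{equation}

\emph{Many stages are improbable.} Let $L(t):=1$, and let the increments of $L$ between $u_k$ and $u_{k+1}$ be $2(1-K(u_k))$ times those of $K$. These factors are non-negative, so $L$ is a $t$-supermartingale. The identity
\[
2(1-a)(b-a)=(b-a)^2+(1-a)^2-(1-b)^2
\]
shows, by telescoping, that if $s$ follows an element of $A_k$, then
\[
L(s)\geq1+k\epsilon^2+(1-K(t))^2-(1-K(s))^2\geq k\epsilon^2.
\]
Put $\beta:=1/(n\epsilon^2)$, and consider the claim $g:=-I_{B_n}$, which is settled on $A_n$. Let $U$ be a deadline of $t$, and let $U'$ stop at the earlier of $U$ and $A_n$. Since $L\geq0$, and $\beta L\geq1$ on $A_n$, we have $g^U+\beta\geq\beta(L(t)-L_{U'})$. So Lemma~\ref{lem:stopping}.2 and D6 give $I_{\up{t}}(\beta+\delta-I_{B_n})\in\natex_1$.

Adding this gamble to the one in~\eqref{eq:stages} and using~\eqref{eq:approx}, we find that
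\[
\uP_1(f\vert t)\leq K(t)+2\epsilon+\frac{1}{n\epsilon^2}+(n+1)\delta.
\]
Let $\delta\to0$, then $n\to\infty$, and finally $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Write $\omega=w_0w_1\dots$ and $h_n:=\epsilon2^{-n-1}-I_{\{w\neq w_n\}}$. Let $\R_{\omega^n}$ consist of the gambles that dominate a non-negative multiple of $h_n$. It is coherent because $h_n(w_n)>0$. In all other situations, accept only the non-negative gambles. The process equal to $\epsilon2^{-n}$ in $\omega^n$ and to $1$ elsewhere is a supermartingale that hedges $1-I_{\{\omega\}}$. So $\lE(\{\omega\})\geq1-\epsilon$.

Let $\D$ consist of the gambles that are non-negative, or strictly positive throughout some $\up{\omega^n}$. It is coherent and includes $\R$. Suppose $I_Bg\in\D$ for all blocks $B$ of a partition. If $\omega\notin B$, then $I_Bg\geq0$. So $g$ dominates $I_Bg$ for the block that contains $\omega$, and $g\in\D$. Finally, every $\up{\omega^n}$ contains paths other than $\omega$, so $I_{\{\omega\}}-\alpha\notin\D$ for $\alpha>0$.
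\end{proof}

\subsection{Envelopes}
From here on we take $t=\init$, by passing to the subtree that follows $t$. We also make all paths infinite, by appending dummy situations with a single move and local model $[0,\infty)$. This changes neither the prices nor the topology.

\begin{lemma}\label{lem:separation}
Let $\D$ be coherent, and let $C$ be a convex set of gambles with $-h\notin\D$ for all $h\in C$. Then some precise coherent set includes $\D\cup C$. In particular, if $q$ is a finitely supported mass function whose expectation $E_q$ is non-negative on $\D$, then $\D$ has a precise coherent superset with prevision $E_q$.
\end{lemma}

\begin{proof}
Add to $\D$ all $g+\lambda h$ with $g\in\D$, $\lambda>0$ and $h\in C$. The result satisfies D2--D4. It satisfies D1 because $g+\lambda h\leq0$ would give $-h\geq g/\lambda\in\D$. By Zorn's Lemma it lies in a maximal coherent set. If that set does not contain $-h$, then the same argument with $C=\{h\}$ shows that it contains $h$. For the last statement, take $C=\set{h}{E_q(h)>0}$.
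\end{proof}

The next lemma is a version of Doob's upcrossing argument, in the game-theoretic form used in \cite{svt}. A \emph{scheme} assigns to each situation $s$ a non-negative $s$-supermartingale $K_s$. A path $\omega$ is \emph{exceptional} for the scheme if
\[
\liminf_nK_{\omega^n}(\omega^n)<\liminf_n\sup_{m\geq n}K_{\omega^n}(\omega^m).
\]

\begin{lemma}\label{lem:doob}
Given countably many schemes, there is a non-negative supermartingale $L$ with $L(\init)=1$ that tends to $+\infty$ on every path that is exceptional for one of them.
\end{lemma}

\begin{proof}
List the triples consisting of a scheme and rationals $0<a<c$, with indices $j\geq1$, so that each triple occurs infinitely often. For the $j$-th triple, define $L_j$ as follows. It starts at $1$. Whenever it is idle in a situation $s$ with $|s|\geq j$ and $K_s(s)<a$, and its value $x$ is below $2^j$, it starts following the process $x+\frac{x}{a}(K_s-K_s(s))\geq\frac{x}{a}K_s$. As soon as $K_s$ exceeds $c$, it becomes idle again, with value at least $xc/a$. While idle, it stays constant.

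Each $L_j$ is a non-negative supermartingale. So is $L:=\sum_j2^{-j}L_j$, because in each situation only finitely many terms have started to move. If $\omega$ is exceptional, choose $a<c$ strictly between the two limits inferior. For all sufficiently large indices $j$ of that triple, every active phase along $\omega$ ends, and new ones begin until $L_j\geq2^j$. So infinitely many terms of $L$ are eventually at least $1$ along $\omega$.
\end{proof}

Let $Z$ be a countable set of \emph{digits}. An \emph{annotation} is a sequence $z\in(Z\cup\{*\})^\nats$. It \emph{spells} $\xi\in Z^\nats$ if deleting the blanks $*$ leaves $\xi$.

\begin{lemma}\label{lem:projection}
Let $h\colon\Omega\times Z^\nats\to[0,\infty)$ be any map such that $f:=\sup_\xi h(\cdot,\xi)$ is real-valued. For each annotation $z$, let $K^z$ be a non-negative supermartingale with $K^z(\init)=\alpha$. Suppose that $K^z(s)$ depends on $z$ only through $z_0,\dots,z_{|s|-1}$, and that $K^z$ hedges $h(\cdot,\xi)$ whenever $z$ spells $\xi$. Then $\uE(f)\leq\alpha$.
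\end{lemma}

\begin{proof}
Write $z[n,i]$ for $z$ with the digit $i$ put in position $n$. For each $z$ with finitely many digits and each $i\in Z$, consider the scheme $K_s:=K^{z[|s|,i]}$. It satisfies $K_s(s)=K^z(s)$. Let $L$ be given by Lemma~\ref{lem:doob} for these schemes. If $\omega$ is exceptional for none of them, then for all such $z$ and $i$,
\begin{equation}\label{eq:wait}
\liminf_n\sup_{m\geq n}K^{z[n,i]}(\omega^m)\leq\liminf_nK^z(\omega^n).
\end{equation}
Let $z^0$ be the blank annotation. Take any $\xi$ and any real $\gamma>\liminf K^{z^0}(\omega)$. By~\eqref{eq:wait}, we can recursively choose $n_0<n_1<\dots$ such that $z^{j+1}:=z^j[n_j,\xi_j]$ satisfies $\sup_{m\geq n_j}K^{z^{j+1}}(\omega^m)<\gamma$. The limit $z$ of the $z^j$ spells $\xi$, and $K^z(\omega^{n_j})=K^{z^{j+1}}(\omega^{n_j})<\gamma$ for all $j$. So $h(\omega,\xi)\leq\gamma$.

Hence $f\leq\liminf K^{z^0}$ on the non-exceptional paths, and $K^{z^0}+\eta L$ hedges $f$ for every $\eta>0$.
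\end{proof}

We use Borel determinacy in the following form (\cite{martin75}; \cite[Theorem~20.5]{kechris}). Consider a two-player game of perfect information whose moves come from an arbitrary discrete set. If the set of plays won by the first player is Borel in the product topology, then one of the players has a winning strategy.

\begin{proof}[Proof of Theorem~\ref{theo:envelope}]
Every supermartingale for the $\R_s$ is one for the $\M_s$, so $\uE^\M(f)\leq\uE(f)$. For the converse, fix a real $\alpha<\uE(f)$, an $\epsilon>0$, and a supermartingale $N$ that hedges $f$. For the second and third statements, assume that $0\leq f\leq1$ and take $N=1$.

\emph{The game.} We first define a Borel payoff $H(\omega,z)\leq f(\omega)$, with digits $Z=\nats$. If $f$ is Borel, let $H:=f$. Otherwise, assume that $f\geq0$, enumerate the non-negative rationals as $r_i$, and choose Borel sets $C_i\subseteq\Omega\times\nats^\nats$ that project onto $\{f>r_i\}$. Then
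\[
h(\omega,\xi):=r_{\xi_0}I_{C_{\xi_0}}(\omega,\xi_1\xi_2\dots)
\]
has supremum $f(\omega)$ over $\xi$. Let $H(\omega,z):=h(\omega,\xi)$ if $z$ spells $\xi$, and $H(\omega,z):=0$ if $z$ has finitely many digits.

Sceptic starts with capital $c_0=\alpha$. In round $n$, played in a situation $s$, Reality first announces $z_n$. Sceptic then chooses a gamble $k$ with $c_n-k\in\R_s$. Finally Reality chooses $w\in\W_s$, and $c_{n+1}:=k(w)$. Sceptic wins if $\liminf_nc_n\geq H(\omega,z)$, which is a Borel condition.

A winning strategy for Sceptic would give a supermartingale $K^z$ for each annotation $z$, starting at $\alpha$. In the Borel case, any one of them hedges $f$. In the other case they are non-negative by Lemma~\ref{lem:reality}.1, and Lemma~\ref{lem:projection} applies. Either way $\uE(f)\leq\alpha$, a contradiction. So Reality has a winning strategy $\sigma$. In a partial play that follows $\sigma$ and has reached $s$, the capital is below $N(s)$, since otherwise Sceptic could follow $N$ from there and win.

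\emph{The precise tree.} Put $\delta_s:=\epsilon2^{-|s|-3}$. We recursively declare some situations \emph{live}. To each live $s$ we attach a partial play $\pi_s$ that follows $\sigma$ and has just reached $s$, and we call its current capital $v(s)$. The root is live, with the empty play. For live $s$, let
\[
b_s(w):=\sup\set{k(w)}{\text{$v(s)-k\in\R_s$, and $\sigma$ answers $k$ by $w$ after $\pi_s$}},
\]
with $\sup\emptyset=-\infty$. Then $b_s(w)\leq N(sw)<+\infty$. If $b_s(w)>-\infty$, declare $sw$ live, and obtain $\pi_{sw}$ by extending $\pi_s$ by one round in such a way that $v(sw)>b_s(w)-\delta_s$. Along a path of live situations, these partial plays combine into a play won by Reality. So
\begin{equation}\label{eq:live}
\liminf v<f\quad\text{on every path of live situations}.
\end{equation}

Let $s$ be live. No gamble $k$ that exceeds $b_s$ everywhere satisfies $v(s)-k\in\R_s$, for $\sigma$ would have no answer to it. The gambles $k-v(s)$ of this kind form a convex set. By Lemma~\ref{lem:separation}, there is a precise $\M_s\supseteq\R_s$ such that
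\begin{equation}\label{eq:star}
k-v(s)+\delta_s\in\M_s\quad\text{whenever $k(w)>b_s(w)$ for all $w$}.
\end{equation}
For the second statement we choose $\M_s$ differently. The gamble $b_s^+:=\max\{b_s,0\}$ is bounded. Applying the observation above to $k=b_s^++\eta$, $\eta>0$, gives
\begin{equation}\label{eq:local}
\uQ_s(b_s^+)\geq v(s).
\end{equation}
Choose $\M_s\in\mathbf{M}_s$ with $P_{\M_s}(b_s^+)>v(s)-\delta_s$. Then~\eqref{eq:star} holds for non-negative $k$. In situations that are not live, choose any admissible $\M_s$.

\emph{Its price.} Suppose that a supermartingale $K$ for $\M$ hedges $f$, and that $K(\init)\leq\alpha-\epsilon$. In the setting of the second statement, $K\geq0$ by Lemma~\ref{lem:reality}.1. We construct a path of live situations $s$ with $K(s)\leq v(s)-8\delta_s$. This holds at the root; assume that it holds in $s$. If $K(s\,\cdot)+5\delta_s$ exceeded $b_s$ everywhere, then adding $K(s)-K(s\,\cdot)$ to the gamble in~\eqref{eq:star} would put the negative constant $K(s)+6\delta_s-v(s)$ in $\M_s$. So $K(sw)+5\delta_s\leq b_s(w)$ for some $w$. Then $sw$ is live, and
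\[
K(sw)\leq v(sw)-4\delta_s=v(sw)-8\delta_{sw}.
\]
On the resulting path, $\liminf K\leq\liminf v<f$ by~\eqref{eq:live}, a contradiction. Hence $\uE^\M(f)\geq\alpha-\epsilon$, which proves the first two statements.

\emph{The precise case.} Let $u:=\max\{v,0\}$ in live situations and $u:=0$ elsewhere, so $0\leq u\leq1$. By~\eqref{eq:live}, $\liminf u\leq f$ on all paths. For live $s$ we have $u(s\,\cdot)\geq b_s^+-\delta_s$. Together with~\eqref{eq:local} and $u\geq0$, this gives $\uQ_s(u(s\,\cdot))\geq u(s)-\delta_s$ for all $s$. As $\uQ_s$ is now linear, $K(s):=1-u(s)+\epsilon2^{-|s|}$ is a non-negative supermartingale, and $\limsup K\geq1-f$. The exceptional paths for the scheme $K_s:=K$ are those on which $K$ diverges. With $L$ from Lemma~\ref{lem:doob}, $K+\eta L$ therefore hedges $1-f$ for all $\eta>0$. So $\lE(f)\geq\alpha-\epsilon$, and hence $\lE(f)\geq\uE(f)$. The reverse inequality follows by applying Lemma~\ref{lem:reality}.1 to the sum of hedges for $f$ and $-f$.
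\end{proof}

The following lemma is essentially Ville's theorem; compare \cite[Chapter~9]{sv19}.

\begin{lemma}\label{lem:ville}
Suppose that each $\uQ_s$ is, on bounded gambles, the expectation for a finitely supported mass function $p_s$. Then $\uE(f)=\int^*f\,dP_p$ for all bounded $f$.
\end{lemma}

\begin{proof}
Let $0\leq f\leq1$. If $K$ hedges $f$, then $\min\{K,1\}$ is a non-negative supermartingale under $P_p$, and Fatou's Lemma gives $\int^*f\,dP_p\leq K(\init)$. Conversely, choose a lower semicontinuous $g$ on $\Omega_p$ with $f\leq g\leq1$ and $\int g\,dP_p\leq\int^*f\,dP_p+\epsilon$. Let $K(s)$ be the expectation of $g$ conditional on $\up{s}$ if $s$ has positive probability, and $1$ otherwise. Then $K(s)+\epsilon2^{-|s|}$ is a supermartingale, and by lower semicontinuity it hedges $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:martingale}]
Use the model from Proposition~\ref{prop:protocol}. For a bounded gamble $k$ on $\W_s$, let $c(x)$ be the supremum of $E_q(k)$ over the finitely supported $q$ with $E_q(\phi_s)=x$. This function is bounded and concave on the convex hull of the range of $\phi_s$, so it has a supergradient $a$ at $0$. Then
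\[
k(w)\leq c(\phi_s(w))\leq c(0)+\langle a,\phi_s(w)\rangle,
\]
so $\uQ_s(k)\leq c(0)$. By Lemma~\ref{lem:separation}, each finitely supported $q$ with $E_q(\phi_s)=0$ gives the prevision of a precise superset of $\R_s$. These supersets form a family $\mathbf{M}_s$ as in Theorem~\ref{theo:envelope}.2, and Lemma~\ref{lem:ville} evaluates the resulting prices. The outer integrals are integrals because analytic subsets of $\Omega_p$ are universally measurable.
\end{proof}

\subsection{Counterexamples}
Consider a stationary finite-state model whose credal set is not a singleton. By convexity there are a state $e$ and mass functions $q_0,q_1,q_*\in\credal$ that give $e$ three different probabilities. We use them to transmit annotations with digits $Z=\{0,1\}$.

Write a path as $y_0x_0y_1x_1\dots$, and identify it with the pair $(y,x)\in X^\nats\times X^\nats$. Let $j(n)\leq n$ be the exponent of the largest power of $2$ that divides $n+1$. We say that $x$ \emph{transmits} $z$ if, for every $j$, the relative frequency of $e$ among the $x_n$ with $j(n)=j$ converges to $q_{z_j}(e)$. By the strong law of large numbers, this has probability one under the product measure $Q_z:=\bigotimes_nq_{z_{j(n)}}$. The set $T$ of those $x$ that transmit an annotation with infinitely many digits is Borel. The sequence $\xi(x)$ that this annotation spells is a Borel function of $x\in T$. For any $B\subseteq X^\nats\times\{0,1\}^\nats$, put
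\[
A_B:=\set{(y,x)}{\text{$x\in T$ and $(y,\xi(x))\in B$}}.
\]

\begin{lemma}\label{lem:transmit}
Let $Y$ be the projection of $B$ on $X^\nats$, let $r\in\credal$, and let $\nu:=r^\nats$. Then $\uE(A_B)\geq\nu^*(Y)$.
\end{lemma}

\begin{proof}
Let $K$ hedge $I_{A_B}$, so $K\geq0$. Define
\[
K^z(y_0\dots y_{n-1}):=\int K(y_0x_0\dots y_{n-1}x_{n-1})\,dQ_z(x).
\]
This depends on $z$ only through $z_0,\dots,z_{n-1}$. Write $s_x:=y_0x_0\dots y_{n-1}x_{n-1}$. Averaging over $x_n$ with a mass function in $\credal$ does not increase $K$, so
\[
K^z(y_0\dots y_{n-1})-K^z(y_0\dots y_{n-1}\,\cdot)\geq\int\bigl(K(s_x)-K(s_x\,\cdot)\bigr)\,dQ_z(x).
\]
The right-hand side is a finite convex combination of locally accepted gambles. So $K^z$ is a supermartingale for the same stationary model. If $z$ spells $\xi$, Fatou's Lemma shows that $K^z$ hedges $I_B(\cdot,\xi)$. By Lemma~\ref{lem:projection}, $\uE(Y)\leq K(\init)$. Finally $\nu^*(Y)\leq\uE(Y)$, again by Fatou's Lemma, since every supermartingale is one under $\nu$.
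\end{proof}

A subset of a Polish space is \emph{universally null} if it has outer measure zero for every finite non-atomic Borel measure. Grzegorek \cite{grzegorek} proved in ZFC that there are two sets of reals of equal cardinality, one universally null and the other not Lebesgue null. The idea of using the graph of a bijection between them comes from Fremlin's work on Hausdorff measure \cite[Section~439]{fremlin}.

\begin{proof}[Proof of Theorem~\ref{theo:dichotomy}]
If $\credal$ is a singleton, use Lemma~\ref{lem:ville}. If it consists of all mass functions on $X_0\subseteq X$, let $a$ be the supremum of $f$ over $X_0^\nats$. Let $K(s)$ be $a$ if all moves in $s$ lie in $X_0$, and $\sup f$ otherwise. Then $K(s)+\epsilon2^{-|s|}$ is a supermartingale that hedges $f$, so $\uE(f)\leq a$. All point masses on $X_0^\nats$ are compatible, so $a\leq\sup_p\int^*f\,dP_p\leq\uE(f)$.

In the remaining case, some state $w$ has upper probability $\rho\in(0,1)$. For otherwise $\credal$ would contain the point mass at every state of positive upper probability, and would be of the form just considered. Choose $r\in\credal$ with $r(w)=\rho$. Then $\nu=r^\nats$ is non-atomic, and $\nu$-almost all sequences contain $w$ infinitely often.

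Closing Grzegorek's non-null set under rational translations gives it full outer measure in $[0,1]$, without changing its cardinality. By the isomorphism theorem for measures \cite[Theorem~17.41]{kechris}, we obtain a set $Y\subseteq X^\nats$ with $\nu^*(Y)=1$, all of whose elements contain $w$ infinitely often, and an injection $\varphi\colon Y\to\{0,1\}^\nats$ with universally null range. Let $B$ be the graph of $\varphi$, and let $A:=A_B$. By Lemma~\ref{lem:transmit}, $\uE(A)=1$.

Let $P_p$ be compatible. Let $\mu$ be the image under $\xi(x)$ of its restriction to $\{x\in T\}$, and let $S$ be the countable set of atoms of $\mu$. Then $\varphi(Y)\setminus S$ lies in a Borel set $S'$ with $\mu(S')=0$, and
\[
A\subseteq\{x\in T,\ \xi(x)\in S'\}\cup\{y\in\varphi^{-1}(S)\}.
\]
The first event is null. The second is a countable union of events $\{y=y'\}$ with $y'\in Y$. Each of these prescribes the move $w$ at infinitely many fixed times, so its probability is at most $\rho^k$ for every $k$. Hence $A$ has outer measure zero.
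\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coanalytic}]
Let $X=\{0,1,2\}$ and $\credal=\set{q}{q(0)=\frac12}$. Let $r=(\frac12,\frac12,0)$, so $\nu$ is the fair-coin measure on $\{0,1\}^\nats$. Let $B\subseteq\{0,1\}^\nats\times\{0,1\}^\nats$ be coanalytic with non-measurable projection $Y$. Then $A:=A_B$ is coanalytic, hence universally measurable, and $\uE(A)\geq\nu^*(Y)$ by Lemma~\ref{lem:transmit}.

Under any compatible $P_p$, the continuous map $(y,x)\mapsto(\min\{y_n,1\})_{n\in\nats}$ has distribution $\nu$. It sends compact subsets of $A$ to compact subsets of $Y$. By inner regularity, $P_p(A)\leq\nu_*(Y)$. So $\sup_pP_p(A)\leq\nu_*(Y)<\nu^*(Y)\leq\uE(A)$.
\end{proof}

\end{document}
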